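\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[british]{babel}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\crit}{cr}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{On the Existence and Number of Twistor Solutions of the dKP Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The twistor equations of the dKP hierarchy are considered for the
canonical variables of finite order introduced by Guil, Ma\~nas and
Mart\'{\i}nez Alonso. They are shown to be equivalent to an algebraic
system, whose solutions are counted exactly for every choice of the
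data. A necessary and sufficient condition for solvability follows.
For generic data the solutions are the branches of one algebraic
function with full symmetric Galois group.
\end{abstract}

\section{Introduction}

This paper is concerned with the solutions of the dispersionless
Kadomtsev--Petviashvili (dKP) equation
\begin{equation}\label{dkp}
 \big(u_t-\tfrac32 uu_x\big)_x=\tfrac34 u_{yy}
\end{equation}
that the twistor method attaches to a canonical transformation. We ask
when they exist, how many there are, and what kind of functions they
are.

Solutions of the dKP hierarchy were obtained from hodograph equations
by Kodama and Gibbons \cite{KG} and by Krichever \cite{Kr}. Takasaki
and Takebe \cite{TT} showed that every solution comes from a pair of
canonical variables $(P,X)$, its twistor data. A given pair need not
produce a solution, however. In \cite{GMM} Guil, Ma\~nas and
Mart\'{\i}nez Alonso introduced a large class of data, labelled by
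three integers $\{m,n,r\}$ and depending on arbitrary functions. Their
main theorem assumes that a solution exists and concludes that it
satisfies $m+n-2$ ordinary differential equations. They note that
these equations are algebraic if $r\geq m+n-2$, and they leave the
question of solvability open. Mart\'{\i}nez Alonso and Ma\~nas
\cite{MM} then put one of the twistor equations in hodograph form, and
obtained algebraic systems for a subfamily with one arbitrary function
and $r+1\geq m$.

We first show that, throughout the class of \cite{GMM}, the twistor
equations are equivalent to the critical point equations of a
polynomial in $m-1$ variables (Theorem \ref{thm:red}). This step
builds on the function $\mathcal S_r$ of \cite{MM}. The resulting
system is Krichever's after a change of times, and the polynomial is
the dispersionless form of the string action of \cite{GGPZ}.

The main result, Theorem \ref{thm:main}, gives the exact number of
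solutions for all data in the class, however degenerate. This number
depends only on a sequence of integers read off from the generating
function, and it counts nested factor-free Dyck words. We determine
exactly when it vanishes, which settles the solvability of the twistor
equations of \cite{GMM}. For generic data it is the number of lattice
paths strictly below the diagonal of an $m\times n$ rectangle, and we
prove that the Galois group is then the full symmetric group (Theorem
\ref{thm:gen}).

Two special cases of the count are known in other terms. For coprime
$m,n$ no critical point lies at infinity, and the weighted B\'ezout
theorem gives $\frac1{m+n}\binom{m+n}{m}$, as in \cite{FGS}. An action
with only the exponents $m+n$ and $1$ leads to Davenport--Zannier
polynomials, which are classified by weighted plane trees \cite{PZ}.
In general the leading part of the action has non-isolated critical
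points, and this is the difficulty to be overcome. There is an
analogous local problem, the Euler number of the compactified Jacobian
of a plane branch, solved in \cite{KT,GMO} by other methods and with a
different answer. The combinatorial tools we use are due to Bizley
\cite{Bi} and Duchon \cite{Du}; see also \cite{BGW}.

The paper is arranged as follows. In \S2 we recall the twistor data
and carry out the algebraic reduction. In \S3 we count the critical
points by removing the terms of the action one at a time, deduce the
main theorem, treat generic data, and end with explicit solutions.

\section{The twistor equations}

\subsection{Twistor data and generating functions}

Fix positive integers $m,n,r$ and put $\bt=(t_1,\dots,t_{r+1})$,
$t_1=x$. Series in $p$, $L$, $q$ or $z$ are formal Laurent series at
infinity with holomorphic coefficients. The unknown is
$\phi=\sum_{j\geq1}\phi_j(\bt)L^{-j}$, which defines
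\[
 \Phi=\sum_{k=1}^{r+1}t_kL^k+\phi,\qquad p=\Phi_x,\qquad M=\Phi_L .
\]
The dKP hierarchy, truncated at $t_{r+1}$, reads
$\partial\Phi/\partial t_k=(L^k)_+$, where $+$ denotes the polynomial
part in $p$. For $r\geq2$ it implies \eqref{dkp} for $u=-2\phi_{1x}$,
$y=t_2$, $t=t_3$.

Let $h(p)=p^{r+1}(1+O(p^{-1}))$ and $\rho=x/h'(p)$. The data of
\cite{GMM} are the pairs
\begin{equation}\label{data}
 P=\sum_{k\leq m}a_k(\rho)p^k,\qquad X=\sum_{k\leq n}b_k(\rho)p^k,
 \qquad \d P\wedge\d X=\d p\wedge\d x .
\end{equation}
We take the coefficients holomorphic on a disc $\Delta$, on which
$a_m$ has no zeros and $b_n\not\equiv0$. A \emph{solution of the
twistor equations} is a series $\phi$, defined on an open set where
$t_{r+1}\in\Delta$, such that
\begin{equation}\label{tw}
 F=P(L,M)\quad\text{and}\quad G=X(L,M)\quad
 \text{are polynomials in }p .
\end{equation}

Choose a root $z=P^{1/m}=\alpha(\rho)p+O(1)$ and use $(z,\rho)$ as
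variables. The form $X\,\d P+h\,\d\rho$ is closed, so it equals
$\d(J+c\log z)$ for a Laurent series $J$ and a constant $c$. We shall
see that there are no solutions if $c\neq0$, and so we take $c=0$, as
in \cite{GMM}. Since $J_\rho=h(p)$, we have $m+n\geq r+1$ and
\begin{equation}\label{J}
 J(z,\rho)=\sum_{k=r+2}^{m+n}\gamma_kz^k+\sum_{k\leq r+1}J_k(\rho)z^k,
 \qquad J_{r+1}'=\alpha^{-r-1}.
\end{equation}
The $\gamma_k$ are constants, and $\gamma_{m+n}\neq0$ if the first sum
is present.

\subsection{A change of times}

Let $\phi$ be arbitrary and substitute $(L,M)$ for $(p,x)$. Then
$\rho=\Phi_L/h'(L)=t_{r+1}+O(L^{-1})$ and $z=\alpha L+O(1)$, where
from now on $\alpha=\alpha(t_{r+1})$. We expand in $z$ the function
\[
 \Sigma=\Phi+J(z,\rho)-h(L)\rho=\sum_k\Sigma_kz^k ,
\]
which for $h=p^{r+1}$ is the function $\mathcal S_r$ of \cite{MM}.
Regard the coefficients $\Phi_k$ of $L^k$ in $\Phi$, $k\neq0$, as
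independent variables. The relations $\Phi_L=h'(L)\rho$ and
$J_\rho=h(L)$ give
\begin{equation}\label{dS}
 \d\Sigma=G\,\d F+\sum_kL^k\,\d\Phi_k,\qquad F=z^m .
\end{equation}
With a term $c\log z$ in the generating function, $G\,\d F$ would have
residue $c$. This excludes \eqref{tw} unless $c=0$, as announced.

By \eqref{dS}, $\partial\Sigma_k/\partial\Phi_j$ is the coefficient of
$z^k$ in $L^j$. Hence, for $k\leq r$, the difference
$\Sigma_k-\alpha^{-k}\Phi_k$ is a polynomial in
$\Phi_{k+1},\dots,\Phi_r$ with coefficients holomorphic in $t_{r+1}$.
Two facts follow. First, the negative powers of $z$ in $\Sigma$ can be
prescribed at will, and they determine $\phi$. Second, the
coefficients $T_k:=\Sigma_k$, $k\geq0$, do not depend on $\phi$. They
are known functions of $\bt$:
\begin{equation}\label{times}
\begin{gathered}
 T_k=\gamma_k\quad(k>r+1),\qquad T_{r+1}=J_{r+1}(t_{r+1}),\\
 T_k=\alpha^{-k}t_k+f_k(t_{k+1},\dots,t_{r+1})\quad(1\leq k\leq r).
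\end{gathered}
\end{equation}
In particular $\bt\mapsto(T_1,\dots,T_{r+1})$ is locally
biholomorphic. Likewise, in
\[
 L=\partial\Sigma/\partial\Phi_1=\alpha^{-1}z+\beta_0+\beta_1z^{-1}+\cdots
\]
the coefficients $\beta_0=\partial_xT_0$ and $\beta_1$ do not depend
on $\phi$, and are polynomial in $t_1,\dots,t_r$.

\subsection{The algebraic reduction}

Let $T(z)=\sum_{k\geq1}T_kz^k$ be a polynomial. For
\[
 Q=q^m+v_2q^{m-2}+\dots+v_m,\qquad z=Q^{1/m}=q+O(q^{-1}),
\]
we define
\[
 W_T(Q)=\res T(z),\qquad S=T(z)_+,\qquad V=(zT'(z))_+ .
\]
Here $\res$ is the coefficient of $q^{-1}$ and $+$ refers to $q$. The
\emph{action} $W_T$ is a polynomial in $v_2,\dots,v_m$. If $m=1$ we
put $v_2=0$.

\begin{lemma}\label{lem:crit}
The following are equivalent: (a) $Q$ is a critical point of $W_T$;
(b) $V=mQG$ for a polynomial $G$; (c) $G\,\d Q=\d(T(z)+O(z^{-1}))$ for
a polynomial $G$. In that case $S'=GQ'$, and any first-order variation
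of $(Q,T)$ preserving these conditions satisfies
\begin{gather}
 \delta S|_z=\sum_k\delta T_k\,(z^k)_+,\label{var1}\\
 Q'\delta G-G'\delta Q=\sum_k\delta T_k\,\partial_q(z^k)_+ .\label{var2}
\end{gather}
\end{lemma}

\begin{proof}
The derivative of $W_T$ along $\delta Q$, $\deg\delta Q<m$, is
$\frac1m\res(V\delta Q/Q)$. It always vanishes for $\delta Q=Q'$, and
the residue pairing on $\C[q]/(Q)$ is perfect. So (a) is equivalent to
(b). Multiplication by $mQ/Q'$ turns (c) into
$mQG=zT'(z)+O(z^{-1})$, which is (b). These arguments hold with
coefficients in any $\C$-algebra. The polynomial part of (c) is
$S'=GQ'$. Thus $\delta S|_z=\delta S|_q-G\delta Q$ is a polynomial in
$q$. It also equals $\sum\delta T_kz^k+O(z^{-1})$, which proves
\eqref{var1}. Differentiation in $q$ gives \eqref{var2}.
\end{proof}

\begin{theorem}\label{thm:red}
The solutions of \eqref{tw} correspond bijectively to the holomorphic
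families $Q(\bt)$ of critical points of $W_{T(\bt)}$, with $T(\bt)$
given by \eqref{times}. Each of them solves the truncated dKP
hierarchy, and
\begin{equation}\label{u}
 u=\frac{2v_2}{m\alpha^2}+\frac{2\beta_1}{\alpha}.
\end{equation}
For fixed $t_2,\dots,t_{r+1}$ and all but finitely many $x$, every
critical point is nondegenerate, and so determines exactly one germ of
solution.
\end{theorem}

\begin{proof}
Given a solution, put
\[
 q=\alpha(p-\beta_0)=z+\alpha(\beta_1+\alpha\phi_{1x})z^{-1}+\cdots .
\]
Then $F=z^m$ is a polynomial $Q(q)$ of the required form, and
comparison with $q=z-\frac{v_2}{m}z^{-1}+\cdots$ gives \eqref{u}. At
fixed $\bt$, \eqref{dS} is condition (c) of Lemma \ref{lem:crit}. So
$Q$ is critical and $\Sigma=T_0+S$. In particular $Q$ determines
$\phi$.

Conversely, given $Q(\bt)$, there is a unique $\phi$ for which
$\Sigma=T_0+S$. By \eqref{dS} and \eqref{var1},
$p=\Sigma_x|_z=\beta_0+q/\alpha$. Hence $P(L,M)=Q$ and $X(L,M)=S'/Q'$
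are polynomials in $p$. In the same way
$\Phi_{t_k}|_L=\Sigma_{t_k}|_z$ is a polynomial in $p$. Being
$L^k+O(L^{-1})$, it equals $(L^k)_+$.

Finally, fix $T_k$ for $k\geq2$ and stratify the algebraic set of
critical pairs $(Q,T_1)$ by smooth varieties. Outside finitely many
values of $T_1$, the projection of each stratum to the $T_1$-line is a
submersion, so every critical point lies on a holomorphic family
$Q(T_1)$. Along it \eqref{var2} gives $Q'G_{T_1}-G'Q_{T_1}=1$, and
therefore $Q'$ and $G'$ are coprime. If $\delta Q$ is in the kernel of
the Hessian, \eqref{var2} gives $Q'\delta G=G'\delta Q$. Then $Q'$
divides $\delta Q$, whose degree is at most $m-2$, and $\delta Q=0$.
\end{proof}

\section{Critical points and the resolution of the twistor equations}

\subsection{Roots and resonances}

We write $\crit(f)$ for the number of critical points of a polynomial
$f$, counted with multiplicity, with $\crit(f)=1$ on a space of
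dimension zero. To compute $\crit(W_T)$ we pass to the roots of $Q$
and allow them to carry weights.

Let $I=\{1,\dots,\ell\}$, let $\bj=(j_1,\dots,j_\ell)$ be positive
integers with sum $|\bj|=m$, and put
$z=\prod_i(q-\xi_i)^{j_i/m}$. Then $W^{\bj}_T=\res T(z)$ is a
polynomial on $Y=\C^\ell/\C(1,\dots,1)$, and
\[
 \frac{\partial W^{\bj}_T}{\partial\xi_i}=-\frac{j_i}{m}V(\xi_i).
\]
A partition $\pi$ of $I$ defines the subspace $Y_\pi$ where $\xi$ is
constant on each block. The restriction of $W^{\bj}_T$ to $Y_\pi$ is
$W^{\bj_\pi}_T$, where $\bj_\pi$ lists the sums
$j_B=\sum_{i\in B}j_i$, $B\in\pi$. We call $B$ \emph{$k$-resonant} if
$m$ divides $kj_B$. The \emph{exponents} of $T$ are the $k$ with
$T_k\neq0$. The pair $(\bj,T)$ is \emph{admissible} if no non-empty
proper subset of $I$ is resonant for all the exponents of $T$.

We begin with a single power. Let $a_i$ be positive rational numbers
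with integer sum, and put $Z=\prod_i(q-\xi_i)^{a_i}$, $H=\res Z$. If
$a_B=\sum_{i\in B}a_i$ is an integer, define $Z_B$ and $H_B$ in the
same way from the indices in $B$.

\begin{lemma}\label{lem:hom}
If $Z_+(\xi_i)=0$ for all $i$, then $Z$ is a polynomial. Let $\xi^0$
be a critical point of $H$, and $\pi$ the partition by equal
coordinates of $\xi^0$. Then all $a_B$, $B\in\pi$, are integers, and
$H$ and $\sum_{B\in\pi}H_B$ have the same Jacobian ideal near $\xi^0$.
\end{lemma}

\begin{proof}
If all $Z_+(\xi_i)$ vanish, $Z_+'-Z_+Z'/Z$ is a polynomial. It is also
$O(q^{-2})$, so it is zero and $Z_+=Z$. Now
$\partial H/\partial\xi_i=-a_iZ_+(\xi_i)$. Thus, over any
$\C$-algebra, $\xi$ is critical exactly when $Z$ is a polynomial
vanishing at every $\xi_i$. At $\xi^0$ this makes the $a_B$ integers.

It suffices to compare the zeros of the two ideals over local Artinian
algebras, at points $\xi$ reducing to $\xi^0$. If each $Z_B$ is a
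polynomial vanishing at the $\xi_i$, $i\in B$, then $\xi$ is critical
for $H$. Conversely, let $\xi$ be critical for $H$. By Hensel's lemma
$Z=\prod U_B$, with $U_B$ monic and reducing to $(q-\xi^0_B)^{a_B}$.
The expressions $U_B'/U_B-Z_B'/Z_B$ add up to zero, and each is a
polynomial in $(q-\xi_B^0)^{-1}$ without constant term. So each
vanishes, and $Z_B=U_B$. Since $U_B(\xi_i)$ is a unit for $i\notin B$,
we get $Z_B(\xi_i)=0$ for $i\in B$.
\end{proof}

\subsection{Boundedness of the critical points}

We shall let the leading coefficient of $T$ tend to infinity. The next
lemma shows that no critical point is lost on the way.

\begin{lemma}\label{lem:bound}
Let $T=\tau z^\kappa+\tilde T$, with $\tilde T$ fixed of degree less
than $\kappa$, and let $(\bj,T)$ be admissible for $\tau\neq0$. When
$\tau$ stays bounded away from zero, the critical points of
$W^{\bj}_T$ stay in a bounded subset of $Y$.
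\end{lemma}

\begin{proof}
Otherwise, curve selection gives functions $\xi_i(\epsilon)$,
$\tau(\epsilon)$, meromorphic at $\epsilon=0$, such that all
$V(\xi_i)$ vanish, $\ord\tau\leq0$, and some $\ord(\xi_i-\xi_{i'})$ is
negative. We replace $\epsilon$ by $\epsilon^m$, so that $m$-th roots
are meromorphic. Let $K$ be the set of exponents and write
$zT'(z)=\sum_{k\in K}\tau_kz^k$. Then $\ord\tau_\kappa\leq0$ and the
other $\tau_k$ have order zero.

Let $B\subset I$ be a set whose points $\xi_i$ are not all identical.
The \emph{scale of $B$} is the substitution
\[
 q=\xi_{i_0}+\epsilon^{e_B}s,\qquad i_0\in B,\quad
 e_B=\min_{i,i'\in B}\ord(\xi_i-\xi_{i'}).
\]
It splits $B$ into at least two \emph{children} $C$, according to the
limits $s_C$ of the points $\xi_i$. We use only $I$ and its
descendants, for which the points outside $B$ go to $s=\infty$. If
$f=\epsilon^\omega(\bar f(s)+O(\epsilon))$ with $\bar f\neq0$, we call
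$\omega$ the order and $\bar f$ the leading coefficient of $f$ at this
scale; for $f=0$ we put $\omega=\infty$, $\bar f=0$. A branch of $z$
has some order $v$, and $\bar z$ is a constant multiple of
$\prod_C(s-s_C)^{j_C/m}$.

Let $K'$ consist of the elements of $K$ above some bound, and suppose
$B$ is resonant for all of them. Then
\[
 E=V-\sum_{k\in K'}\tau_kz^k
\]
is single-valued for large $s$. Call $(B,K')$ \emph{escaping} if, for
some branch of $z$, we have $\bar E=O(s^{-1})$, and either the order
$\omega$ of $E$ is negative or $(B,K')=(I,K)$. The pair $(I,K)$ is
escaping by the definition of $V$, and for it $v=e_I<0$. We show that
every escaping pair yields another with smaller $B$, which is absurd.

Let $K''\subset K'$ consist of those $k$ such that all children of $B$
are resonant for all exponents $\geq k$. Put
$E_1=V-\sum_{k\in K''}\tau_kz^k$. By the binomial series, its
coefficients in $\epsilon$ are rational in $s$, with finite poles only
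at the $s_C$. We claim that its order $\omega_1$ is negative and that
$\bar E_1$ does have such a pole.

If $K''=K'$, then $(B,K')\neq(I,K)$ by admissibility. So
$\omega_1=\omega<0$, and $\bar E_1=\bar E$ is a non-zero rational
function vanishing at infinity, as required. Otherwise let
$k=\max(K'\setminus K'')$ and
$\omega_*=\min(\omega,\ord\tau_k+kv)$. This number is negative,
because $\omega<0$ or $v<0$. A term $\tau_lz^l$ with $l<k$ has order
$lv>\omega_*$, whatever the sign of $v$. The coefficient of
$\epsilon^{\omega_*}$ in $E_1$ is therefore $A\bar z^k+A'\bar E$ with
$(A,A')\neq(0,0)$. It is not zero, since $\bar z^k$ grows and $\bar E$
decays. So $\omega_1=\omega_*<0$. Suppose $\bar E_1$ were a
polynomial. Then $A\neq0$ and $\bar E_1=A(\bar z^k)_+$. The form
$V\d z/z$ is polynomial and the forms $z^l\d z/z$ are exact, so
$E_1\d z/z$ has zero period on a small circle about each $s_C$. In the
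limit this says $\bar E_1(s_C)=0$. By Lemma \ref{lem:hom}, $\bar z^k$
is a polynomial. All the children are then $k$-resonant, contrary to
the choice of $k$. The claim is proved.

Let $s_C$ be a pole of $\bar E_1$. The points of $C$ are not all
identical, for otherwise $E_1$, and with it $\bar E_1$, would be
holomorphic in a disc about $s_C$. Choose $i\in C$ and expand
$E_1=\sum_{a\in\mathbb Z}c_a(\epsilon)(q-\xi_i)^a$ in the annulus that
separates $C$ from the other points. Cauchy's formula at the scale of
$B$ gives $\ord c_a+ae_B\geq\omega_1$ for all $a$, with equality for
some $a<0$. The order of $E_1$ at the scale of $C$ is
$\min_a(\ord c_a+ae_C)$. Since $e_C>e_B$, this minimum is less than
$\omega_1$ and is attained only for negative $a$. Hence $(C,K'')$ is
escaping.
\end{proof}

\subsection{A recurrent formula}

Let $H$ be as in Lemma \ref{lem:hom}, and let $\mathcal G$ be the
closure in $T^*Y\times\C$ of the set of $(\xi,\eta,\sigma)$ with
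$\sigma\neq0$ and $\eta=\d H(\xi)/\sigma$. Its fibre $\mathcal G_0$ at
$\sigma=0$ is the normal cone of the critical scheme of $H$
\cite[Remark 5.1.1]{Fu}. The multiplicities of its components, and
their projections to $Y$, thus depend only on the Jacobian ideal.

Each component is Lagrangian. Indeed, the symplectic form $\Omega$
satisfies $\Omega\wedge\d\sigma=0$ on $\mathcal G$. On the
normalization of $\mathcal G$, at a generic point of the component,
$\sigma$ is a power of a local coordinate $\sigma_1$. So
$\Omega\wedge\d\sigma_1=0$, and $\Omega$ vanishes on $\sigma_1=0$.
Being conic and Lagrangian, each component is the conormal variety of
its projection. Let $\mu(I)$ be the multiplicity of $T_0^*Y$ in
$\mathcal G_0$, and define $\mu(B)$ in the same way from $H_B$. Then
\begin{equation}\label{cycle}
 [\mathcal G_0]=\sum_\pi\mu_\pi\,[T^*_{Y_\pi}Y],\qquad
 \mu_\pi=\prod_{B\in\pi}\mu(B),
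\end{equation}
where $\pi$ runs over the partitions with all $a_B$ integers. To see
this, take a component, and let $\pi$ be the partition by equal
coordinates at a generic point of its projection. By Lemma
\ref{lem:hom}, near that point the cone is that of $\sum_BH_B$, which
is the product of $Y_\pi$ with the cones of the $H_B$. The projection
lies in $Y_\pi$, so it equals $Y_\pi$ and the component comes from the
components over the origins. Multiplicities multiply in a product,
which proves \eqref{cycle}.

Now let $\psi$ be a polynomial with finitely many critical points on
each of these $Y_\pi$. Let $U\subset\C$ be a domain containing $0$,
and suppose that the critical points of $H/\sigma+\psi$ stay bounded
while $\sigma\neq0$ stays in a compact subset of $U$. The intersection
of $\mathcal G$ with $\eta=-\d\psi(\xi)$ is then proper, hence finite,
over $U$. Conservation of intersection numbers \cite[\S10.2]{Fu} gives
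\begin{equation}\label{cons}
 \crit(H/\sigma+\psi)=\sum_\pi\mu_\pi\crit(\psi|_{Y_\pi}),
 \qquad \sigma\in U\setminus\{0\}.
\end{equation}

We apply \eqref{cons} twice. The polynomial $H$ is homogeneous of
degree $a_I+1$. Take for $\psi$ a generic form of that degree, so that
the origin is its only critical point on each $Y_\pi$. For small
$\sigma$ the origin is also the only critical point of
$H/\sigma+\psi$. Otherwise, by homogeneity, there would be critical
points on the unit sphere as $\sigma\to0$, and their limit would be
critical for some $\psi|_{Y_\pi}$. B\'ezout's theorem now gives
\begin{equation}\label{mu}
 a_I^{\,\ell-1}=\sum_\pi\mu_\pi\,a_I^{\,|\pi|-1}.
\end{equation}
For any list $\bj$ of positive integers, let $\mu_k(\bj)$ be the
number $\mu(I)$ for $a_i=kj_i/m$, and zero if $m\nmid k|\bj|$.

Next let $(\bj,T)$ be admissible, $T=\tau z^\kappa+\tilde T$, and take
$H=\res z^\kappa$, $\psi=W^{\bj}_{\tilde T}$. If the blocks of $\pi$
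are $\kappa$-resonant, $(\bj_\pi,\tilde T)$ is admissible. It has
finitely many critical points by Lemma \ref{lem:bound}, or trivially
if $\tilde T=0$. The same lemma allows $U=\C$ in \eqref{cons}, so
\begin{equation}\label{rec}
 \crit(W^{\bj}_T)=\sum_\pi\crit\big(W^{\bj_\pi}_{\tilde T}\big)
 \prod_{B\in\pi}\mu_\kappa(\bj|_B),
\end{equation}
the sum being over partitions into $\kappa$-resonant blocks.

Two classical results take us back from roots to coefficients. Let a
finite group act linearly on $Y$ and preserve a polynomial $f$ with
finitely many critical points. Let $\Omega_f$ be the space of
polynomial forms of top degree modulo the multiples of $\d f$. Wall's
theorem \cite{Wa}, summed over the critical points, says that an
element with fixed subspace $Y'$ has trace
$(-1)^{\operatorname{codim}Y'}\crit(f|_{Y'})$ on $\Omega_f$. Solomon's
theorem \cite{So} says that the invariant forms of a reflection group
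are the polynomial forms in its basic invariants. Take the symmetric
group $\mathfrak S_m$ and $f=W_T^{(1,\dots,1)}$, assumed admissible.
The invariant part of $\Omega_f$ then has dimension $\crit(W_T)$.
Averaging the traces and collecting permutations by cycle lengths, we
obtain
\begin{equation}\label{wall}
 \crit(W_T)=\sum_{\ell\geq1}\frac1{\ell!}\sum_{|\bj|=m}
 \crit(W^{\bj}_T)\prod_{i=1}^{\ell}\frac{(-1)^{j_i-1}}{j_i}.
\end{equation}

\subsection{Generating series}

A symmetric function $\nu$ of lists acts on series
$c=\sum_{j\geq1}c_jw^j$ by
\[
 \hat\nu(c)=\sum_{\ell\geq1}\frac1{\ell!}\sum_{\bj}
 \nu(\bj)\,c_{j_1}\cdots c_{j_\ell}\,w^{|\bj|}.
\]
By Fa\`a di Bruno's formula, $\hat\nu\circ\hat\mu$ is the operator of
the function $\sum_\pi\nu(\bj_\pi)\prod_{B}\mu(\bj|_B)$. Let
$\Theta_k$ be the operator of $\mu_k$, and $\Lambda_k$ that of
$(k|\bj|/m)^{\ell-1}$, so that
\[
 [w^j]\Lambda_kc=\frac{m}{kj}\,[w^j]\exp\Big(\frac{kj}{m}\,c\Big)
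 \qquad(k\neq0).
\]
By Lagrange inversion, $\tilde c=\Lambda_kc$ is the unique solution of
\begin{equation}\label{lag}
 \tilde c(w)=c\big(w\,e^{k\tilde c(w)/m}\big),
\end{equation}
and therefore $\Lambda_k\Lambda_l=\Lambda_{k+l}$. Let $\Pi_k$ keep the
terms $w^j$ with $m\mid kj$ and delete the others. Then \eqref{mu}
reads $\Pi_k\Lambda_k=\Lambda_k\Theta_k$, that is,
\begin{equation}\label{theta}
 \Theta_k=\Lambda_{-k}\Pi_k\Lambda_k .
\end{equation}

\begin{definition}
Let $K$ be a finite set of positive integers with
$\gcd(\{m\}\cup K)=1$. Put $d_0=m$ and
\[
 k_i=\max\{k\in K: d_{i-1}\nmid k\},\qquad d_i=\gcd(d_{i-1},k_i),
\]
until $d_g=1$. We call $(m;k_1,\dots,k_g)$ the \emph{characteristic}
of $K$. The characteristic of the twistor data \eqref{data} is that of
\[
 K=\{1,\dots,r+1\}\cup\{k:\gamma_k\neq0\}.
\]
\end{definition}

\begin{proposition}\label{prop:count}
If the exponents of $T$ have characteristic $(m;k_1,\dots,k_g)$, then
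\begin{equation}\label{count}
 \crit(W_T)=[w^m]\,\Theta_{k_g}\cdots\Theta_{k_1}\log(1+w).
\end{equation}
\end{proposition}

\begin{proof}
Formula \eqref{wall} is $[w^m]\hat\nu(\log(1+w))$ with
$\nu(\bj)=\crit(W^{\bj}_T)$. By \eqref{rec} we may remove the leading
term $\tau z^\kappa$ of $T$, provided we apply $\Theta_\kappa$ to the
series. We repeat this for all the exponents, in decreasing order. By
\eqref{theta}, $\Theta_k$ sends a series in $w^{m/d}$, $d\mid m$, to a
series in $w^{m/\gcd(d,k)}$, and leaves it unchanged if $d\mid k$.
Hence only admissible pairs occur, and only the $k_i$ have any effect.
At the end only the list $\bj=(m)$ remains, and for it $\crit=1$.
\end{proof}

\subsection{Dyck words and the number of solutions}

It is not apparent from \eqref{count} when the number is positive. To
decide this we interpret $\Theta_k$ combinatorially.

Let $\mathcal A$ be an alphabet whose letters have positive integer
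weights, finitely many of each weight. Let $A(w)$ be its generating
series, and add a blank $\circ$ of weight zero. Given $k\geq1$, a word
of total weight $j$ and length $l$ has \emph{height} $kj/m-l$. A
\emph{Dyck word} is a non-empty word of height zero whose prefixes
have non-negative height. It is \emph{primitive} if no proper prefix
is a Dyck word, and \emph{factor-free} if no proper consecutive
subword is one. Let $\mathcal F_k(\mathcal A)$ be the set of
factor-free Dyck words, regarded as a new weighted alphabet. The
following lemma combines arguments of Bizley \cite{Bi} and Duchon
\cite{Du}.

\begin{lemma}\label{lem:words}
Let $D-1$ and $A'$ be the generating series of the Dyck words and of
$\mathcal F_k(\mathcal A)$. Then
\[
 \log D=\Pi_k\Lambda_k\log(1+A),\qquad \log(1+A')=\Theta_k\log(1+A).
\]
\end{lemma}

\begin{proof}
If $D_*$ counts the primitive words, $D=(1-D_*)^{-1}$ and
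$\log D=\sum_sD_*^s/s$. Consider a word of height zero whose non-empty
prefixes attain their least height $s$ times. Exactly $s$ of its
cyclic shifts are Dyck words, and each has $s$ primitive factors. So
$[w^j]\log D$ is the number of words of weight $j$ and length $kj/m$,
divided by that length. This is the first identity.

Every Dyck word is uniquely of the form $b_1E_1\cdots b_lE_l$, where
$b_1\cdots b_l$ is a factor-free Dyck word and each $E_i$ is empty or
Dyck. For existence, take $E_i$ as long as possible at each step. Then
no Dyck factor of $b_1\cdots b_l$ starts at $b_i$, $i\geq2$. No proper
one starts at $b_1$ either, since its complement would be a Dyck
factor. For uniqueness, if $E_{i-1}$ were not as long as possible, a
Dyck factor would start at $b_i$ and end within some $b_{i'}E_{i'}$.
Then $b_i\cdots b_{i'}$ would be a Dyck word, which is excluded. Thus
$D=1+A'(wD^{k/m})$. By \eqref{lag} this means
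$\log D=\Lambda_k\log(1+A')$, and \eqref{theta} gives the second
identity.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let the twistor data \eqref{data}, with generating function \eqref{J},
have characteristic $(m;k_1,\dots,k_g)$. Let $\mathcal A_0$ consist of
one letter of weight $1$, put
$\mathcal A_i=\mathcal F_{k_i}(\mathcal A_{i-1})$, and let $N$ be the
number of elements of $\mathcal A_g$ of weight $m$.
\begin{enumerate}
\item[(i)] Fix $t_2,\dots,t_{r+1}$ with $T_2\cdots T_{r+1}\neq0$. For
all but finitely many $x$, the twistor equations have exactly $N$
germs of solutions at $\bt$. The corresponding functions $u$ are the
roots of a polynomial of degree $N$ whose coefficients are rational in
$x,t_2,\dots,t_r$.
\item[(ii)] $N=[w^m]c^{(g)}$, where $c^{(0)}=\log(1+w)$, $k_0=0$ and
\[
 c^{(i)}=\sum_{j\geq1,\ m\mid jd_i}\frac{m\,w^j}{(k_i-k_{i-1})j}\,
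 [w^j]\exp\Big(\frac{(k_i-k_{i-1})j}{m}\,c^{(i-1)}\Big).
\]
\item[(iii)] The twistor equations have no solution on any open set
if and only if there is an index $i$ such that
\[
 k_l=d_{l-1}+d_l\ \text{ for all }1\leq l<i,\qquad k_i<d_{i-1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:count} and Lemma \ref{lem:words}, when
$T_1\cdots T_{r+1}\neq0$ we have $\crit(W_T)=[w^m]\log(1+A_g)$. Here
$A_g$, the series of $\mathcal A_g$, is a series in $w^m$, so this
number is $N$. Theorem \ref{thm:red} gives the count in (i). The
symmetric functions of the $N$ values of $v_2$ are rational in
$T_1,\dots,T_{r+1}$, and \eqref{times}, \eqref{u} give the rest of
(i). In (ii) we have $c^{(i)}=\Pi_{k_i}\Lambda_{k_i-k_{i-1}}c^{(i-1)}$.
So the series in \eqref{count} is $\Lambda_{-k_g}c^{(g)}$, whose
coefficient of $w^m$ is that of $c^{(g)}$.

By (i), solutions exist on some open set exactly when $N>0$. Suppose
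that $\mathcal A_{i-1}$ is a single letter $\bullet$ of weight
$m/d_{i-1}$, as is the case for $i=1$. Its height is $b/a$, where
\[
 a=d_{i-1}/d_i\geq2,\qquad b=(k_i-d_{i-1})/d_i
\]
are coprime. If $b<0$ there are no Dyck words and $N=0$. If $b=1$,
that is $k_i=d_{i-1}+d_i$, every Dyck word contains $\bullet^a\circ$
at its first blank. Then $\mathcal A_i$ is again a single letter, of
weight $m/d_i$. If this happens for all $i$, then $N=1$.

It remains to show that $N>0$ if $b\geq2$. With $s=d_i$, consider the
word
\[
 \bullet^{a+s-1}\,\circ^{b-1}\,(\bullet^{a-1}\circ^{b})^{s-1}\,\circ ,
\]
which has weight $m$. View it as a path with steps $+b$ and $-a$. The
first descent and the bracketed blocks end at the heights $a+lb$,
$l=s-1,\dots,0$, so the word is a primitive Dyck word. A proper
primitive Dyck factor would run from some height to the first return
at or below that height. It cannot start in a block, because a block
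ends lower than it starts and has fewer than $a$ letters $\bullet$. If
it starts on the first ascent, its height is a positive multiple of
$b$. The first $b-1$ blanks reach no such multiple, and neither does
the last blank. The descent of a block reaches one only at its first
step. That point lies $(a-1)b-a>0$ above the start of the block, so it
is not a first return. Hence the word is factor-free.

So $\mathcal A_i$ has a letter of weight $m$. That letter followed by
$k_{i+1}-1$ blanks is an element of $\mathcal A_{i+1}$ of weight $m$,
and by induction $N>0$.
\end{proof}

Neither $N$ nor the condition in (iii) involves $h$ or the arbitrary
functions $J_k$. Only the set of non-zero constants $\gamma_k$
matters. In particular, if neither of $m,n$ divides the other, then
$k_1=m+n>m+d_1$ and the twistor equations are solvable for every
generating function \eqref{J}.

\subsection{Generic data}

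Let $N(m,n)$ be the number of lattice paths from $(0,0)$ to $(m,n)$,
with unit steps east and north, that stay strictly below the diagonal
between their ends. For coprime $a,b$, Bizley's formula \cite{Bi} is
\[
 \sum_{d\geq1}N(da,db)\,w^d=1-\exp\Big(-\sum_{d\geq1}
 \binom{d(a+b)}{da}\frac{w^d}{d(a+b)}\Big).
\]

\begin{theorem}\label{thm:gen}
If $m+n\leq r+2$, or $\gamma_{m+n-1}\neq0$, or $\gcd(m,n)=1$, then
$N=N(m,n)$. Moreover, let the constants $\gamma_k$ lie outside a
suitable proper algebraic subset, and let $h$ and the $J_k$ be
arbitrary. Then, for generic $t_2,\dots,t_{r+1}$, the $N$ solutions
$u$ are the distinct branches of one algebraic function of $x$, whose
Galois group over $\C(x)$ is $\mathfrak S_N$.
\end{theorem}

\begin{proof}
Put $\kappa=m+n$, and let $D,D_*$ refer to $\mathcal A_0$ and
$k=\kappa$. If $T$ has degree $\kappa$ and $T_{\kappa-1}\neq0$, the
proof of Proposition \ref{prop:count} gives
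\[
 \crit(W_T)=[w^m]\Theta_{\kappa-1}\Theta_\kappa\log(1+w)
 =[w^m]\Lambda_{-1}\log D=-[w^m]D^{-1}.
\]
This equals $[w^m]D_*=N(m,n)$. For coprime $m,n$ the characteristic
does not depend on $T_{\kappa-1}$. The first assertion follows.

For the second we may assume $N\geq2$, so that $m,n\geq2$. We identify
the Galois group with the monodromy group and look for transpositions,
in the manner of \cite{Ha}. By Lemma \ref{lem:crit}(c), each pair
$(Q,G)$ with $\deg G\leq n$ determines a polynomial $T$. This gives a
map $\mathcal T:\C^\kappa\to\C^\kappa$ whose fibres are the critical
schemes. Over $\mathcal B=\{T_\kappa T_{\kappa-1}\neq0\}$ all fibres
have length $N$, so there $\mathcal T$ is a finite connected branched
covering.

By \eqref{var2}, the Jacobian of $\mathcal T$ is a constant multiple
of $\prod_{Q'(c)=0}G'(c)$. This polynomial is square-free: it is monic
in the constant term of $G'$, with generically distinct roots. Its
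zero set is irreducible, being the image of the irreducible variety of
triples $(Q,G,c)$ with $Q'(c)=G'(c)=0$. So the branch locus
$\mathcal D\subset\mathcal B$ is irreducible, and the ramification
points over its generic point have index two. At such a point the
image of $\d\mathcal T$ is the tangent hyperplane to $\mathcal D$,
which by \eqref{var2} is
\begin{equation}\label{hyp}
 \sum_{k=1}^\kappa\chi_k\,\delta T_k=0,\qquad
 \chi_k=\partial_q(z^k)_+\big|_{q=c},\quad \chi_1=1 .
\end{equation}
Taking residues gives $(q(z)-c)^{-1}=\sum_{k\geq1}\chi_kz^{-k}/k$. The
hyperplane thus determines $q(z)$ through the term $z^{2-\kappa}$, and
hence determines $Q$. There is therefore only one ramification point
over a generic point of $\mathcal D$, and the local monodromy is a
transposition.

The scalings $T(z)\mapsto\lambda T(\lambda'z)$ lift to the covering.
They identify it with the product of $(\C^*)^2$ and its restriction to
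the slice $T_\kappa=T_{\kappa-1}=1$. This slice is simply connected,
so the monodromy group is generated by loops around $\mathcal D$. A
transitive group generated by transpositions is $\mathfrak S_N$.

Over a Zariski open set of values of $(T_2,\dots,T_\kappa)$, the
complement of $\mathcal D$ is a bundle of punctured $T_1$-lines. The
monodromy group of a fibre is a normal subgroup of $\mathfrak S_N$.
Since $\chi_1=1$ in \eqref{hyp}, a generic line meets $\mathcal D$
transversally at generic points. So this subgroup contains a
transposition and equals $\mathfrak S_N$. At the corresponding
ramification point, the curve lying over the line is smooth and
tangent to the kernel of $\d\mathcal T$. That kernel is spanned by
$(Q',G')/(q-c)$, for which $\delta v_2=m$. Thus $v_2$ is a local
coordinate where $T_1$ ramifies, and it is not rational in $T_1$. As
$\mathfrak S_{N-1}$ is a maximal subgroup, $v_2$ has degree $N$.
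Formulas \eqref{times} and \eqref{u} carry the result over to $u$ and
$x$.
\end{proof}

The count in Theorem \ref{thm:main} holds for all values of the
$\gamma_k$, but we have not determined the Galois group for the
special values excluded here.

\subsection{Explicit solutions}

We end with three applications.

\begin{enumerate}
\item By Theorem \ref{thm:gen}, the generic solution is expressible by
radicals in $x$ exactly when $N(m,n)\leq4$. The function $N(m,n)$ is
symmetric and non-decreasing in each argument, with $N(1,n)=1$,
$N(2,n)=\lceil n/2\rceil$, $N(3,3)=2$ and $N(3,4)=5$. Up to
interchange of $m$ and $n$, the complete list is therefore
\[
 (1,n),\qquad (2,n)\ \text{with}\ n\leq8,\qquad (3,3).
\]
The pairs with $N(m,n)=2$ are $(2,3)$, $(3,2)$, $(3,3)$, $(2,4)$ and
$(4,2)$. These are precisely the five for which square roots were
observed in \cite{GMM}. The cubic solutions found there correspond to
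$N(5,2)=3$.

\item Take $\{m,n,r\}=\{8,4,2\}$, with $\gamma_{12}$ the only non-zero
constant. The characteristic is $(8;12,3)$. Here $k_1=d_0+d_1$ and
$k_2<d_1=4$, so the twistor equations have no solution, however $h$
and the functions $J_k$ are chosen.

\item For $\{4,6,2\}$ we have $k_1=10$ and
$c^{(1)}=2w^2+21w^4+\cdots$, whence
\[
 N=21+2(k_2-10)=2k_2+1 .
\]
Thus $N=19$, $15$ or $11$ according as the first non-zero constant
among $\gamma_9,\gamma_7,\gamma_5$ is $\gamma_9$, $\gamma_7$ or
$\gamma_5$, and $N=7$ if all three vanish.

To see the last case explicitly, take $h=p^3$ and
$J=\frac85z^{10}+J_3(\rho)z^3$, and put
$\lambda(t)=\alpha^{-1}=J_3'(t)^{1/3}$. Then
\[
 T_1=\lambda x+\tfrac23\dot\lambda y^2,\qquad T_2=\lambda^2y,\qquad
 T_3=J_3(t).
\]
With $Q=(q^2+a)^2+bq+c$ the action is given by
\[
 2W_T=3bc^2-ab^3+\tfrac34T_3(a^2+2c)+T_2b+T_1a .
\]
Its critical points have $a=2(b^3-T_1)/(3T_3)$ and $c=-T_3/(4b)$,
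where
\[
 32b^7-32T_1b^4-16T_2T_3b^2-3T_3^3=0 .
\]
Each of the seven roots gives a solution of \eqref{dkp}, namely
\[
 u=\frac{2\lambda^2(b^3-T_1)}{3T_3}+\frac{2\dot\lambda}{3\lambda}\,x
 +\frac49\Big(\frac{\ddot\lambda}{\lambda}
 -\frac{2\dot\lambda^2}{\lambda^2}\Big)y^2 .
\]
\end{enumerate}

\end{document}
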